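\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}

\title{On holomorphic images of parallelizable compact complex manifolds}
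\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the Remmert--Van de Ven problem for parallelizable compact complex manifolds. A compact complex manifold is a holomorphic image of a parallelizable one if and only if some finite \'etale cover of it is a product of projective spaces and a parallelizable manifold. This removes the K\"ahler hypothesis from the theorems of Debarre, Hwang--Mok and Demailly--Hwang--Peternell on images of tori. We also treat singular targets: every normal image has a quasi-\'etale cover which is the product of a klt Fano variety and a parallelizable manifold. The proofs use norms and traces along a finite map in place of Hodge theory and intersection theory.
\end{abstract}

\section{Introduction}

The problem of finding the smooth holomorphic images of a compact homogeneous manifold goes back to Remmert and Van de Ven, who raised it for projective space. Lazarsfeld \cite{laz} proved that $\PP^n$ is the only positive-dimensional projective manifold onto which $\PP^n$ maps, and asked about other homogeneous spaces. Hwang and Mok \cite{hm99} settled the case of flag manifolds of Picard number one, and Lau \cite{lau} that of flag manifolds of simple groups.

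For abelian varieties the problem was studied by Debarre \cite{debarre} in the simple case, and by Hwang and Mok \cite{hm01} in general. Demailly, Hwang and Peternell \cite{dhp} then showed that a smooth image of a complex torus is, up to a finite \'etale cover, a product of projective spaces and a torus. For singular targets, Shibata \cite{shibata} showed that the quotient of an abelian variety by a finite group has a quasi-\'etale cover which is the product of an abelian variety and a Fano variety.

In all these results the source is K\"ahler. By a theorem of Tits \cite{tits}, a compact homogeneous manifold is a bundle over a flag manifold whose fibres are \emph{parallelizable}, \emph{i.e.} have trivial holomorphic tangent bundle. Compact parallelizable manifolds are the compact quotients of complex Lie groups by discrete subgroups, and only the tori among them are K\"ahler \cite{wang}. Their \'etale quotients are studied in \cite{catanese, em}. To our knowledge, their images under ramified maps had not been determined.

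We determine these images here, allowing the target to be any normal complex space. The method of \cite{dhp} is not available for this. It first shows that the target is K\"ahler and then obtains the torus factor from the Albanese map, whereas a parallelizable factor may carry no closed holomorphic $1$-form other than zero. We work instead with the Lie algebra of the source, and show that all the ramification takes place in a central abelian variety which splits off:

\begin{theorem}
\label{main}
Let $f\colon M\to Y$ be a finite surjective holomorphic map from a compact parallelizable manifold to a normal complex space. Then there is a commutative diagram of finite surjective maps
\[
\begin{tikzcd}
B\times N \ar[r,"\mu"] \ar[d,"p\times\id"'] & M \ar[d,"f"]\\
Z\times N \ar[r,"\psi"] & Y
\end{tikzcd}
\]
in which $N$ is a compact parallelizable manifold, $B$ is an abelian variety contained in the centre of $\Aut^0(M)$, $Z$ is a klt Fano variety, $\mu$ is \'etale and $\psi$ is quasi-\'etale.
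\end{theorem}

The map $f$ is not assumed to be Galois, and any factor may be a point. From this we deduce two classification theorems.

\begin{theorem}
\label{smooth}
For a compact complex manifold $Y$, the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is the image of a compact parallelizable manifold under a holomorphic map.
\item $Y$ has a finite \'etale cover $\PP^{n_1}\times\dots\times\PP^{n_k}\times N$, where $N$ is a compact parallelizable manifold.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{normal}
For a normal compact complex space $Y$, the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is the image of a compact parallelizable manifold under a holomorphic map.
\item $Y$ has a quasi-\'etale cover $Z\times N$, where $N$ is a compact parallelizable manifold and $Z$ is a klt Fano variety which is a finite image of an abelian variety.
\end{enumerate}
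\end{theorem}

In particular a smooth image with finite fundamental group is a product of projective spaces. It also follows that many parallelizable manifolds, such as the Iwasawa manifold, admit no finite map onto a normal space which ramifies along a divisor.

Section \ref{notation} fixes the notation and collects the facts we need on parallelizable manifolds. In Section \ref{traces} we attach to a finite map a projector of the Lie algebra, and compute its image and kernel. Section \ref{images} contains the proofs of the three theorems. In Section \ref{final} we give the applications, examples showing that the hypotheses are needed, and two questions.

\section{Notation and known results}
\label{notation}

\subsection{Notation for covers, norms and traces}
\label{covers}

Manifolds and normal spaces are connected. A \emph{cover} is a finite surjective holomorphic map of normal compact complex spaces. It is \emph{quasi-\'etale} if it is \'etale in codimension one; by purity it is then \'etale over the smooth locus of the target. A \emph{big open subset} of a normal space $Y$ is the complement in $Y_{\reg}$ of an analytic subset of codimension at least two. A \emph{Fano variety} is a normal projective variety whose anticanonical divisor is $\mathbb{Q}$-Cartier and ample.

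Let $f\colon M\to Y$ be a cover of degree $\delta$, with $M$ smooth. We write $Y^\circ\subseteq Y_{\reg}$ for the open set over which $f$ is \'etale, and $M^\circ=f^{-1}(Y^\circ)$. The \emph{ramification divisor} $R$ is the closure in $M$ of the divisor of $\det df$ on $f^{-1}(Y_{\reg})$.

Multiplying the values of a function along the fibres of $f$ defines its \emph{norm}, which is holomorphic because $Y$ is normal. This gives a line bundle $\Nm(L)$ on $Y$ for each line bundle $L$ on $M$, and a section $\Nm(s)$ for each section $s$ of $L$. If $s$ has no zero on $f^{-1}(y)$, then $\Nm(s)(y)\neq0$. Over any open subset of $Y$ we have $\Nm(f^*L')\cong L'^{\otimes\delta}$.

Adding along the fibres defines the \emph{trace} of functions and of forms over $Y^\circ$. We use two classical properties:
\begin{enumerate}
\item[(T1)] The trace of a holomorphic $1$-form on $M$ is holomorphic on $Y_{\reg}$.
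\item[(T2)] The trace of meromorphic functions maps $f_*\oo_M(R)$ to $\oo_Y$. Hence $\frac1\delta\tr$ splits the natural inclusion $\oo_Y\to f_*\oo_M(R)$.
\end{enumerate}
It suffices to check both at a general point of the branch divisor. There each local branch of $f$ has the form $(z_1,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$, with $R=(e-1)\{z_1=0\}$, and both properties follow by summing over the $e$-th roots of unity.

\begin{definition}
A cover $f\colon M\to Y$ is \emph{genuinely ramified} if it does not factor through a quasi-\'etale cover of $Y$ of degree greater than one.
\end{definition}

The term is adapted from the case of curves (cf. \cite{bp}). With this definition an isomorphism is genuinely ramified.

\subsection{Known results on parallelizable manifolds}

Let $M$ be a compact parallelizable manifold. We set $G=\Aut^0(M)$ and $\fg=H^0(M,T_M)$. The group $G$ acts transitively with discrete stabilizers. Evaluation identifies every tangent space $T_xM$ with $\fg$, and we always make this identification. Then $H^0(M,\Omega^1_M)=\fg^*$, and
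\begin{equation}
\label{mc}
d\beta(v,w)=-\beta([v,w])\qquad(\beta\in\fg^*,\ v,w\in\fg).
\end{equation}

The next two lemmas are well known (cf. \cite{barthotte, winkelmann}). We include short proofs.

\begin{lemma}
\label{quotient}
Let $q\colon M\to M'$ be a surjective holomorphic map with connected fibres onto a normal space. Then $M'$ is a parallelizable manifold, $q$ is a $G$-equivariant submersion, and there is an ideal $\fj\subseteq\fg$ with $\ker dq_x=\fj$ for all $x\in M$.
\end{lemma}

\begin{proof}
By Blanchard's lemma \cite[\S2.4]{akhiezer} the action of $G$ descends to $M'$. It is transitive, so $M'$ is smooth and $q$ is a submersion. The map $x\mapsto\ker dq_x$ is $G$-equivariant with values in a Grassmannian of $\fg$. The Pl\"ucker embedding turns it into an equivariant map $\gamma\colon M\to\PP(V)$, where $\PP(V)$ is the space of lines in a representation $V$ of $G$.

The group $G$ preserves the finite measure given by a holomorphic volume form. Fix $v\in\fg$. By Poincar\'e's theorem, almost every $x$ is recurrent for both $\exp(v)$ and $\exp(iv)$. A line in $V$ which is recurrent for $\exp(v)$ is spanned by a sum of eigenvectors of $v$ whose eigenvalues have the same real part. Recurrence for $\exp(iv)$ forces the imaginary parts to agree too. So $v$ preserves the line $\gamma(x)$ for almost every $x$, hence for every $x$.

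Therefore $G$ fixes $\gamma(M)$ pointwise, and $\gamma$ is constant. Its value is an ideal $\fj$, and $\fg/\fj$ trivializes $T_{M'}$.
\end{proof}

\begin{lemma}
\label{centre}
Let $\fc$ be the centre of $\fg$, and let $C$ be the identity component of the centre of $G$. Then $C$ is a compact complex torus acting freely on $M$.
\end{lemma}

\begin{proof}
A central element with a fixed point acts trivially, so the action is free. Let $\Gamma\subseteq G$ be the stabilizer of a point. If $v\in\fg$ is fixed by $\mathrm{Ad}(\Gamma)$, then $g\Gamma\mapsto\mathrm{Ad}(g)v$ is a holomorphic map $M\to\fg$. It is constant, so $v\in\fc$. The Zariski tangent spaces of the fixed locus $M^\Gamma$ are therefore contained in $\fc$. As $C$ preserves $M^\Gamma$, its orbits in this nonempty compact set are open, hence closed. Thus $C$ is compact.
\end{proof}

Grauert and Remmert \cite{gr} proved that a compact homogeneous manifold has an equivariant holomorphic map with connected fibres onto a projective manifold, such that every divisor is a pull-back. For our $M$ the base is parallelizable by Lemma \ref{quotient}, so it is an abelian variety. Moreover, an effective divisor on an abelian variety is the pull-back of an ample divisor from the quotient by its connected stabilizer \cite[\S3.3]{bl}. Together these facts give the following.

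\begin{lemma}
\label{divisors}
Let $R$ be an effective divisor on $M$. Then $R=\pi^*R_A$, where $\pi\colon M\to A$ is a submersion with connected fibres onto an abelian variety and $R_A$ is an effective ample divisor. The ideal $\fh=\ker d\pi$ contains $[\fg,\fg]$. The fibres of $\pi$ are the orbits of the connected subgroup $H\subseteq G$ with Lie algebra $\fh$.
\end{lemma}

Here $A$ is a point when $R=0$. From the classification of images of tori we only need the simply connected case.

\begin{theorem}[{\cite{hm01}, \cite[Proposition 5.1]{dhp}}]
\label{fano}
A compact complex manifold with finite fundamental group which is a finite image of a torus is a product of projective spaces.
\end{theorem}

\section{Norms and traces on parallelizable manifolds}
\label{traces}

In this section $f\colon M\to Y$ is a cover of degree $\delta$ with $M$ parallelizable. We let $R$ be its ramification divisor, and $\pi$, $A$, $R_A$, $\fh$, $H$ be the objects attached to $R$ by Lemma \ref{divisors}.

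We first use norms to produce pluri-anticanonical sections on $Y$, although $Y$ need not be K\"ahler. Semiampleness is known to descend along surjective maps \cite{fujita}. The explicit construction below is the analogue, for a finite map, of the use of resultants in \cite{em} to generate the determinant of a semiample bundle.

\begin{lemma}
\label{norm}
The line bundle $K_{Y_{\reg}}^{-\delta}$ extends to a line bundle $L$ on $Y$ such that $L^{\otimes2}$ is base point free. If $\varphi\colon Y\to\PP^m$ is the map defined by $L^{\otimes2}$, then $\varphi\circ f=\varphi'\circ\pi$ for a finite map $\varphi'\colon A\to\PP^m$.
\end{lemma}

\begin{proof}
Set $L=\Nm(\oo_M(R))$. Since $K_M$ is trivial, we have $\oo_M(R)\cong f^*K_{Y_{\reg}}^{-1}$ over $Y_{\reg}$. So $L$ extends $K_{Y_{\reg}}^{-\delta}$. Moreover $f^*L\cong\oo_M(\delta R)$ outside a set of codimension two, hence on all of $M$.

The system $|2R_A|$ is base point free, and so is $|2R|$. Given $y\in Y$, a general section $s$ of $\oo_M(2R)$ has no zero on the finite set $f^{-1}(y)$. Then $\Nm(s)$ is a section of $L^{\otimes2}$ not vanishing at $y$.

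The map $\varphi\circ f$ is given by sections of $\pi^*\oo_A(2\delta R_A)$, and $\pi_*\oo_M=\oo_A$. Hence it factors through a map $\varphi'$ with $\varphi'^*\oo(1)$ ample, and $\varphi'$ is finite.
\end{proof}

The second tool is a descent lemma. For bundles defined on all of a smooth $Y$, it is known that triviality on a finite cover implies triviality on an \'etale one: see \cite{fujiwara, bds} in the projective case and \cite{em} for compact complex manifolds. We need a version in codimension one.

\begin{lemma}
\label{descent}
Suppose that $f$ is genuinely ramified. Let $E$ be a vector bundle on a big open subset $U\subseteq Y$ such that $f^*E$ is trivial. Then every section of $f^*E$ over $f^{-1}(U)$ is the pull-back of a section of $E$.
\end{lemma}

\begin{proof}
Let $\hat f\colon\widehat M\to Y$ be the Galois closure of $f$, with group $\Phi$, and write $M=\widehat M/\Phi_M$. As $\widehat M$ is normal and compact, holomorphic functions on $\hat f^{-1}(U)$ are constant. Hence
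\[
V:=H^0(\hat f^{-1}(U),\hat f^*E)=H^0(f^{-1}(U),f^*E),
\]
and evaluation maps $V$ isomorphically onto each fibre of $\hat f^*E$.

Let $\Phi_0$ be the kernel of the action of $\Phi$ on $V$. It contains $\Phi_M$. An element of $\Phi$ fixing a point of $\hat f^{-1}(U)$ acts trivially on the fibre of $\hat f^*E$ at that point, so it also lies in $\Phi_0$. Therefore $\widehat M/\Phi_0\to Y$ is \'etale over $U$, and $f$ factors through it. By hypothesis $\Phi_0=\Phi$, so all elements of $V$ descend.
\end{proof}

We now come to the main construction. For $x,x'\in M^\circ$ with $f(x)=f(x')$, set
\[
\tau(x,x')=(df_{x'})^{-1}\circ df_x\in\mathrm{GL}(\fg).
\]
These operators vary with $(x,x')$ and in general have poles along $R$. Their average, however, is constant.

\begin{lemma}
\label{projector}
The endomorphism
\[
P=\frac1\delta\sum_{x'\in f^{-1}(f(x))}\tau(x,x')
\]
of $\fg$ does not depend on $x\in M^\circ$. It satisfies $P\,\tau(x,x')=P$ and $P^2=P$. A form $\beta\in\fg^*$ is the pull-back of a holomorphic $1$-form on $Y_{\reg}$ if and only if it vanishes on $\fb:=\ker P$.
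\end{lemma}

\begin{proof}
Let $\beta\in\fg^*$. By (T1), the form $\frac1\delta f^*\tr\beta$ is holomorphic outside a set of codimension two. So it extends to $M$ and belongs to $\fg^*$. Its value at $x\in M^\circ$ is $\beta\circ P$, where $P$ is computed at $x$. As $\beta$ is arbitrary, $P$ is constant.

Summing the identity $\tau(x',x'')\tau(x,x')=\tau(x,x'')$ over $x''$ gives $P\,\tau(x,x')=P$. Averaging this over $x'$ gives $P^2=P$. Finally, $\beta$ is a pull-back if and only if $\beta=\frac1\delta f^*\tr\beta$, \emph{i.e.} $\beta=\beta\circ P$. This holds if and only if $\beta(\fb)=0$.
\end{proof}

\begin{theorem}
\label{splitting}
Suppose that $f$ is genuinely ramified. Then:
\begin{enumerate}
\item $P$ is the identity on $\fh$, and $H$ acts on $Y$ so that $f$ is equivariant.
\item $\fb$ is contained in the centre $\fc$ of $\fg$.
\item $\fg=\fh\oplus\fb$.
\item $\fb$ is the Lie algebra of an abelian variety $B\subseteq C$, which is isogenous to $A$.
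\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $E\subseteq T_{Y_{\reg}}$ be the kernel of the sheaf map $d\varphi$, with $\varphi$ as in Lemma \ref{norm}. It is saturated, so it is a subbundle over a big open subset $U$. Since $\varphi\circ f=\varphi'\circ\pi$ with $\varphi'$ finite, $df$ induces on $f^{-1}(U)$ a map
\begin{equation}
\label{vertical}
\fh\otimes\oo\longrightarrow f^*E
\end{equation}
which is generically an isomorphism. We claim that it is an isomorphism.

Otherwise it degenerates along a divisor, which is contained in $R$. So it degenerates along $R_1\cap f^{-1}(U)$ for some component $R_1$ of $R$. Now $R_1$ is a union of fibres of $\pi$. Take such a fibre $F$ meeting $f^{-1}(U)$. Its tangent spaces equal $\fh$, so $f|_F$ is nowhere immersive on the nonempty open subset $F\cap f^{-1}(U)$. This contradicts the finiteness of $f$ and proves the claim.

By Lemma \ref{descent} applied to \eqref{vertical}, each $v\in\fh$ descends to a vector field $v_Y$ on $U$. Hence $\tau(x,x')v=v$ and $Pv=v$. As $Y$ is normal, the $v_Y$ extend to vector fields on $Y$. As $Y$ is compact, they integrate to a holomorphic action of the universal cover of $H$, for which $f$ is equivariant. Since $f$ is surjective, this action factors through $H$.

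\medskip
(2) Let $\beta\in\fg^*$ vanish on $\fb$. By Lemma \ref{projector} it is a pull-back, so $d\beta=f^*\sigma$ for a holomorphic $2$-form $\sigma$ on $Y_{\reg}$. We consider contraction with $\sigma$, as in the proof of \cite[Theorem 4.4]{dhp}. The composition
\[
T_M\longrightarrow f^*T_Y\xrightarrow{\ \sigma\ }f^*\Omega^1_Y\longrightarrow\Omega^1_M
\]
is contraction with $d\beta$. Its image is therefore $W\otimes\oo$, where
\[
W=\{d\beta(v,\cdot)\mid v\in\fg\}\subseteq\fg^*.
\]
Let $E'\subseteq\Omega^1_{Y_{\reg}}$ be the saturation of the image of $\sigma$. It is a subbundle of rank $\dim W$ over a big open subset. The map $f^*E'\to\Omega^1_M$ takes values in the subbundle $W\otimes\oo$, because it does so generically. It is onto $W\otimes\oo$, because the composition above factors through it. Hence $f^*E'\cong W\otimes\oo$.

By Lemma \ref{descent}, all forms in $W$ are pull-backs from a big open subset, hence from $Y_{\reg}$. So they vanish on $\fb$. By \eqref{mc} this means that $\beta([\fg,\fb])=0$. Letting $\beta$ vary, we get $[\fg,\fb]\subseteq\fb$. On the other hand $[\fg,\fg]\subseteq\fh$, and $\fh\cap\fb=0$ by (1). Thus $[\fg,\fb]=0$.

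\medskip
(3) By (1), $P$ induces an endomorphism $\overline P$ of $\fg/\fh=H^0(A,T_A)$. We have to show that $\overline P=0$. Choose an origin in $A$ and define
\[
\nu\colon Y\to A,\qquad\nu(y)=\sum_{x\in f^{-1}(y)}\pi(x),
\]
where the points are counted with multiplicity. This map is holomorphic because $Y$ is normal. The differential of $\nu\circ f$ is $\delta\cdot d\pi\circ P$, which vanishes on $\fh$. So $\nu\circ f=u\circ\pi$ for a holomorphic map $u\colon A\to A$ with differential $\delta\overline P$.

Let $\eta\in H^1(A,\oo_A)$, and consider the commutative diagram
\[
\begin{tikzcd}
& H^1(A,\oo_A)\ar[r]\ar[d,"\pi^*"] & H^1(A,\oo_A(R_A))\ar[d,"\pi^*"]\\
H^1(Y,\oo_Y)\ar[r,"f^*"] & H^1(M,\oo_M)\ar[r] & H^1(M,\oo_M(R)).
\end{tikzcd}
\]
The upper right group is zero, since $R_A$ is ample. Hence $f^*\nu^*\eta=\pi^*u^*\eta$ maps to zero in $H^1(M,\oo_M(R))$. The composition of the bottom row is injective by (T2), so $\nu^*\eta=0$. It follows that $\pi^*u^*\eta=0$. The left vertical arrow is injective by the Leray sequence, since $\pi_*\oo_M=\oo_A$. So $u^*\eta=0$.

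Thus $u^*$ vanishes on $H^1(A,\oo_A)$, which is the conjugate of $H^0(A,\Omega^1_A)$. Hence $\overline P=0$. The projector $P$ therefore has image $\fh$, and $\fg=\fh\oplus\fb$.

\medskip
(4) Write $C=\fc/\Lambda$, using Lemma \ref{centre}. We must show that $\fb$ is spanned over $\mathbb{R}$ by vectors of $\Lambda$. By Lemma \ref{projector}, each $\tau(x,x')-\id$ has image in $\fb\subseteq\fc$. So each $\tau(x,x')$ preserves $\fc$, and so does $P$.

Fix $x\in M^\circ$, and let $C^\circ=\{c\in C\mid cx\in M^\circ\}$. This is the complement of a proper analytic subset of $C$. The space
\[
S=\{(c,x')\in C^\circ\times M\mid f(x')=f(cx)\}
\]
is an \'etale covering of $C^\circ$ of degree $\delta$. On a local sheet, the derivative of $x'$ with respect to $c$ is $\tau(cx,x')|_\fc$, which takes values in $\fc$. Hence each connected component $S_j$ of $S$ is mapped by the second projection into a single orbit $Cx_j$. As $C$ acts freely, we can write $x'=\gamma(c,x')\,x_j$ on $S_j$, for a holomorphic map $\gamma\colon S\to C$.

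Summing $\gamma$ along the fibres of $S\to C^\circ$, with the group law of $C$, gives a holomorphic map $C^\circ\to C$. Its differential is the constant endomorphism $\delta P|_\fc$. Every element of $\Lambda=\pi_1(C)$ is represented by a loop in $C^\circ$, and integrating along these loops shows that
\[
\delta P(\Lambda)\subseteq\Lambda .
\]
So $\fb=\ker(P|_\fc)$ is rational with respect to $\Lambda$, and is the Lie algebra of a subtorus $B\subseteq C$. By (3), the map $b\mapsto\pi(bx)$ from $B$ to $A$ is \'etale. Hence $B$ is an abelian variety isogenous to $A$.
\end{proof}

\section{Images of parallelizable manifolds}
\label{images}

We now pass from the splitting of the Lie algebra to a splitting of the map.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a factorization $M\to Y'\to Y$ with $Y'\to Y$ quasi-\'etale of maximal degree. Then $M\to Y'$ is genuinely ramified, and it suffices to prove the theorem for this map. So we assume that $f$ is genuinely ramified and use Theorem \ref{splitting}.

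Fix $x\in M^\circ$ and let $N=Hx$. This is a fibre of $\pi$, so it is a compact manifold, parallelized by $\fh$. Since $B$ is central and $\fg=\fb\oplus\fh$, the map
\[
\mu\colon B\times N\to M,\qquad\mu(b,z)=bz,
\]
is a local biholomorphism of compact manifolds, hence a finite \'etale cover.

Let $\iota\colon Z\to f(Bx)\subseteq Y$ be the normalization, and let $p\colon B\to Z$ be the cover with $\iota(p(b))=f(bx)$. An element of $H$ fixing $x$ fixes $Bx$ pointwise, because $B$ is central. It then fixes $f(Bx)$ pointwise as well. Therefore
\[
\psi\colon Z\times N\to Y,\qquad\psi(z,hx)=h\cdot\iota(z),
\]
is well defined. It is holomorphic, since $H\to N$ is a local biholomorphism, and it is $H$-equivariant. We have $\psi\circ(p\times\id)=f\circ\mu$, so $\psi$ is finite and surjective.

Let us show that $\psi$ is \'etale over $Y_{\reg}$. Regard $P\colon\fg\to\fh$ as an $\fh$-valued $1$-form on $M$. It vanishes on $\fb$, so by Lemma \ref{projector} it equals $f^*\omega$ for an $\fh$-valued holomorphic $1$-form $\omega$ on $Y_{\reg}$. For $v\in\fh$ we have $\omega(v_Y)=v$ on $Y^\circ$, hence on $Y_{\reg}$. Thus
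\begin{equation}
\label{decomposition}
T_{Y_{\reg}}=\mathcal{F}\oplus(\fh\otimes\oo),\qquad\mathcal{F}=\ker\omega .
\end{equation}
The subbundle $\mathcal{F}$ is integrable, because over $Y^\circ$ it is the image of $\fb$ under $df$.

The analytic set $f(Bx)\cap Y_{\reg}$ has pure dimension equal to the rank of $\mathcal{F}$, and is tangent to $\mathcal{F}$ at its general points. In a foliation chart, each of its local branches is therefore a plaque. Distinct plaques are disjoint, so this set is smooth with tangent bundle $\mathcal{F}$, and $\iota$ is an isomorphism over it. By \eqref{decomposition}, $\psi$ is a local biholomorphism at $(z,x)$ whenever $\iota(z)\in Y_{\reg}$. The group $H$ preserves $Y_{\reg}$ and is transitive on $N$, so the same holds at every point of $\psi^{-1}(Y_{\reg})$. Hence $\psi$ is quasi-\'etale.

It remains to describe $Z$. Let $R_p$ be the ramification divisor of $p$. Since $\mu$ is \'etale and $\psi$ is quasi-\'etale, we have $R_p\times N=\mu^*R$. So $R_p$ is the pull-back of $R_A$ under the \'etale map $B\to A$, and it is ample. Apply Lemma \ref{norm} to $p$, for which the fibration of Lemma \ref{divisors} is the identity of $B$. It shows that a multiple of $-K_Z$ is Cartier and defines a finite map to a projective space. Thus $Z$ is a Fano variety. Finally, $p^*K_Z=K_B-R_p$ with $B$ smooth and $R_p$ effective, so $Z$ is klt by \cite[Proposition 5.20]{km}.
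\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $M\to Y$ be a surjective holomorphic map with $M$ compact parallelizable, and let $M\to M'\to Y$ be its Stein factorization. By Lemma \ref{quotient}, $M'$ is a parallelizable manifold. Theorem \ref{main} applied to $M'\to Y$ gives (2). Conversely, if $B\to Z$ is a cover by an abelian variety, then the parallelizable manifold $B\times N$ maps onto $Z\times N$, hence onto $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Assume (1), and let $Z\times N\to Y$ be as in Theorem \ref{normal}. As $Y$ is smooth, this cover is \'etale, so $Z$ is a Fano manifold. Fano manifolds are simply connected, so $Z$ is a product of projective spaces by Theorem \ref{fano}. The converse holds because every abelian variety of dimension $n$ has a finite map onto $\PP^n$.
\end{proof}

The manifold $Y$ itself can be described as in the case of tori (cf. \cite{dhp}).

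\begin{corollary}
A smooth image $Y$ of a compact parallelizable manifold is a holomorphic fibre bundle. Its fibre is a product of projective spaces, and its base is the quotient of a compact parallelizable manifold by a finite group acting freely.
\end{corollary}

\begin{proof}
Let $Z\times N\to Y$ be as in Theorem \ref{smooth}, with $Z$ a product of projective spaces. Since $Z$ is simply connected, the Galois closure has the form $Z\times N'$ with $N'$ parallelizable. Let $\Phi$ be its Galois group. All holomorphic maps $Z\to N'$ are constant, because $H^0(Z,\Omega^1_Z)=0$. So the action of $\Phi$ descends to $N'$. It is free there, since it is free on $Z\times N'$ and every automorphism of $Z$ has a fixed point. The required bundle is $Y\to N'/\Phi$.
\end{proof}

\section{Concluding remarks and questions}
\label{final}

\subsection{Fundamental groups and absence of ramification}

The algebraicity of an image can be forced by a purely topological condition.

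\begin{corollary}
Let $Y$ be a normal image of a compact parallelizable manifold, and suppose that $\pi_1(Y_{\reg})$ is finite. Then $Y$ is a klt Fano variety. If $Y$ is smooth, it is a product of projective spaces.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the finite part of the Stein factorization. The open set $\psi^{-1}(Y_{\reg})$ has finite fundamental group, and this group surjects onto $\pi_1(N)$. The universal cover of $N$ is then a compact simply connected complex Lie group, so $N$ is a point. Hence $B\to Y$ is a cover with ample ramification divisor, and the last paragraph of the proof of Theorem \ref{main} shows that $Y$ is a klt Fano variety. The smooth case follows from Theorem \ref{fano}.
\end{proof}

In the other direction, a condition on the Lie algebra excludes ramification altogether.

\begin{corollary}
Let $M$ be a compact parallelizable manifold such that the centre of $\fg$ is contained in $[\fg,\fg]$. Then every cover $M\to Y$ is quasi-\'etale. In particular it is \'etale if $Y$ is smooth.
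\end{corollary}

\begin{proof}
Replacing $Y$ by a quasi-\'etale cover does not change $R$, so we may assume that the cover is genuinely ramified. Then $\fb\subseteq\fc\subseteq[\fg,\fg]\subseteq\fh$. Theorem \ref{splitting} gives $\fb=0$ and $\fh=\fg$. So $A$ is a point and $R=0$.
\end{proof}

This applies to the Iwasawa manifold, even though it fibres over an abelian surface and is therefore covered by divisors.

\subsection{Other sources}

The following examples show that Theorem \ref{smooth} does not extend to two neighbouring classes of sources. Fix $0<|q|<1$ and let $X=(\CC^2\setminus\{0\})/\langle(q,q)\rangle$ be a homogeneous Hopf surface.

\begin{remark}
Pull back the elliptic bundle $X\to\PP^1$ along a double cover of $\PP^1$ by an elliptic curve. The result is a Kodaira surface with a finite map onto $X$. Its canonical bundle is trivial, and its tangent bundle is an extension of $\oo$ by $\oo$. The finite \'etale covers of $X$ are Hopf surfaces, so they are not of the form given in Theorem \ref{smooth}. Hence triviality of $T_M$ cannot be weakened to numerical flatness.
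\end{remark}

\begin{remark}
The map $(z,w)\mapsto(z,w^2)$ induces a double cover from $X$ to $(\CC^2\setminus\{0\})/\langle(q,q^2)\rangle$. No finite \'etale cover of the target is homogeneous. So a smooth image of a compact homogeneous manifold need not be an \'etale quotient of a homogeneous one.
\end{remark}

Our results do not settle the problem for non-K\"ahler homogeneous sources whose Tits fibration has a base of positive dimension. In the last example the target still has a dense orbit, which leads to the following question.

\begin{question}
Does every smooth image of a compact homogeneous complex manifold have a finite \'etale cover whose automorphism group has a dense orbit?
\end{question}

\begin{question}
Does Theorem \ref{main} remain true if $T_M$ and $T_N$ are only required to be unitary flat?
\end{question}

\begin{thebibliography}{DHP08}

\bibitem[Akh95]{akhiezer}
D. N. Akhiezer, \emph{Lie group actions in complex analysis}, Aspects of Mathematics E27, Vieweg, 1995.

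\bibitem[BO69]{barthotte}
W. Barth and M. Otte, \emph{\"Uber fast-uniforme Untergruppen komplexer Liegruppen und aufl\"osbare komplexe Mannigfaltigkeiten}, Comment. Math. Helv. \textbf{44} (1969).

\bibitem[BL04]{bl}
C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second ed., Springer, 2004.

\bibitem[BdS11]{bds}
I. Biswas and J. P. dos Santos, \emph{Vector bundles trivialized by proper morphisms and the fundamental group scheme}, J. Inst. Math. Jussieu \textbf{10} (2011).

\bibitem[BP22]{bp}
I. Biswas and A. J. Parameswaran, \emph{Ramified covering maps and stability of pulled-back bundles}, Int. Math. Res. Not. (2022).

\bibitem[Cat23]{catanese}
F. Catanese, \emph{Manifolds with trivial Chern classes II: manifolds isogenous to a torus product, coframed manifolds and a question by Baldassarri}, arXiv:2301.11751.

\bibitem[Deb89]{debarre}
O. Debarre, \emph{Images lisses d'une vari\'et\'e ab\'elienne simple}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989).

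\bibitem[DHP08]{dhp}
J.-P. Demailly, J.-M. Hwang and T. Peternell, \emph{Compact manifolds covered by a torus}, J. Geom. Anal. \textbf{18} (2008); arXiv:0707.0581.

\bibitem[EM24]{em}
F. Esposito and E. C. Mistretta, \emph{On semiample vector bundles and parallelizable compact complex manifolds}, arXiv:2406.04139.

\bibitem[Fuj83]{fujita}
T. Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983).

\bibitem[Fuj92]{fujiwara}
T. Fujiwara, \emph{Varieties of small Kodaira dimension whose cotangent bundles are semiample}, Compositio Math. \textbf{84} (1992).

\bibitem[GR62]{gr}
H. Grauert and R. Remmert, \emph{\"Uber kompakte homogene komplexe Mannigfaltigkeiten}, Arch. Math. \textbf{13} (1962).

\bibitem[HM99]{hm99}
J.-M. Hwang and N. Mok, \emph{Holomorphic maps from rational homogeneous spaces of Picard number 1 onto projective manifolds}, Invent. Math. \textbf{136} (1999).

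\bibitem[HM01]{hm01}
J.-M. Hwang and N. Mok, \emph{Projective manifolds dominated by abelian varieties}, Math. Z. \textbf{238} (2001).

\bibitem[KM98]{km}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lau09]{lau}
C.-H. Lau, \emph{Holomorphic maps from rational homogeneous spaces onto projective manifolds}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[Laz84]{laz}
R. Lazarsfeld, \emph{Some applications of the theory of positive vector bundles}, in: Complete intersections (Acireale, 1983), Lecture Notes in Math. 1092, Springer, 1984.

\bibitem[Shi21]{shibata}
T. Shibata, \emph{Q-abelian and $\mathbb{Q}$-Fano finite quotients of abelian varieties}, arXiv:2112.09826.

\bibitem[Tit62]{tits}
J. Tits, \emph{Espaces homog\`enes complexes compacts}, Comment. Math. Helv. \textbf{37} (1962).

\bibitem[Wan54]{wang}
H.-C. Wang, \emph{Complex parallisable manifolds}, Proc. Amer. Math. Soc. \textbf{5} (1954).

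\bibitem[Win98]{winkelmann}
J. Winkelmann, \emph{Complex analytic geometry of complex parallelizable manifolds}, M\'em. Soc. Math. Fr. \textbf{72--73} (1998).

\end{thebibliography}

\end{document}
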